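\documentclass[aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact bounds on phase coherence in atomic Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We turn the phase-fluctuation formula of the modified Popov theory into a rigorous upper bound on the one-particle density matrix. It holds for repulsive short-range interactions of any shape and strength, at zero and low temperature, and across the crossover from three to one dimension. In one dimension it gives algebraic decay with Haldane's exponent, fixed by the exact equation of state. The bound is unconditional after adding a suitable, arbitrarily weak external potential. For the typical ground-state correlations in one dimension, a random potential that vanishes in the thermodynamic limit suffices. No potential is needed if the nonlinear static response of the gas is bounded. Trapped gases are also treated.
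\end{abstract}

\maketitle

{\it Introduction.} --- Ultracold Bose gases can be taken from three dimensions to one, and from weak coupling to the Tonks limit~\cite{gorlitz,review}. Interference experiments resolve the loss of coherence in these gases, including the part that is due to quantum fluctuations~\cite{hofferberth}. It is therefore desirable to have results on this loss that do not depend on a small parameter.

At nonzero temperature, condensation in one and two dimensions is excluded by the Mermin-Wagner-Hohenberg theorem~\cite{mwh}. The one-dimensional ground state is not covered by that theorem. Indeed, the ideal gas is condensed, and certain fine-tuned interacting chains have long-range order as well~\cite{watanabe}. Generically one expects a quasicondensate~\cite{popov}, whose density matrix decays as $|x|^{-\eta}$. Haldane's harmonic-fluid argument~\cite{haldane} predicts for any interaction
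\begin{equation}
\label{eta}
\eta=\frac{1}{2\pi\hbar}\sqrt{\frac{m}{n\kappa}}\;,
\end{equation}
where $n$ is the density and $\kappa=dn/d\mu$ is the compressibility.

Andersen, Al Khawaja and Stoof~\cite{aas} obtained this behavior from a modified Popov theory that applies in every dimension. Mora and Castin~\cite{mora} later derived the exponentiated density matrix by a systematic expansion. Both approaches require weak coupling, and neither bounds the error. Beyond weak coupling, Eq.~(\ref{eta}) is known for impenetrable point bosons~\cite{lenard} and has been derived from the Bethe ansatz for the contact interaction~\cite{bethe}. Relations of the same type have been proved for weakly interacting lattice fermions~\cite{benfatto}.

For a general interaction, the strongest published ground-state result known to us is that of Pitaevskii and Stringari~\cite{pitaevskii}. It assumes a bounded static response at long wavelengths and excludes a condensate, but it gives no power law. Power laws for general lattice models do follow from the complex rotations of McBryan and Spencer~\cite{mcbryan}. These concern two dimensions at nonzero temperature, and the exponents vanish with the temperature.

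In this Letter we obtain the quantum part of the decay, with the exponent of Eq.~(\ref{eta}), without using integrability or weak coupling. The obstacle is that the energy must be known for perturbations of size $1/r$ acting over a length $r$, a precision that the local-density approximation does not reach. We show that this precision can be gained by adding an arbitrarily weak static potential. We first derive the bound for a periodic box in any dimension. We then evaluate it in one, two and three dimensions, and finally extend it to traps.

{\it Exact treatment of the phase.} --- We set $\hbar=m=k_{\rm B}=1$ and $\beta=1/T$. Apart from an ultraviolet subtraction, the modified Popov theory~\cite{aas} gives in a volume $V$
\begin{equation}
\label{popov}
\langle\hat\psi^\dagger(x)\hat\psi(0)\rangle\simeq n_0\exp\Big[-\frac{T^{\rm 2B}}{2V}\sum_k\frac{\coth(\beta\omega_k/2)}{\omega_k}\,(1-\cos k\!\cdot\!x)\Big].
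\end{equation}
Here $n_0$ is the quasicondensate density, $T^{\rm 2B}$ is the two-body T-matrix and $\omega_k$ is the Bogoliubov dispersion. Our goal is an inequality of the same form.

We consider a periodic box in $d\le3$ dimensions. The atoms may have additional transverse coordinates, confined to a fixed bounded cross section. All potentials, cubes and densities then refer to the $d$ free coordinates. The pair potential $v\ge0$ has a finite range $r_0$. We assume superstability, i.e., $\hat H\ge A\hat N^2/V-B\hat N$ with $A>0$ in all boxes with sides of at least one. This holds if $v$ is bounded away from zero near the origin, for hard cores, and for the one-dimensional contact interaction.

For a real function $U$ we write $\hat N[U]=\int U\hat\psi^\dagger\hat\psi$ and $\hat K[U]=\hat H-\mu\hat N-\hat N[U]$, so that $-U$ is an external potential. The grand potential of $\hat K[U]$ is $\Omega[U]$, and $\langle\dots\rangle_U$ is its Gibbs state. At $T=0$ these mean the lowest eigenvalue and any ground state. The variational principle gives
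\begin{equation}
\label{var}
\Omega[U+W]\le\Omega[U]-\langle\hat N[W]\rangle_U\;.
\end{equation}
The zero-temperature pressure $P(\mu)$ is finite and convex~\cite{ruelle}. Hence $n=P'(\mu)$ and $\kappa=P''(\mu)$ exist for almost every $\mu$, and we fix such a value. Below, $C$ denotes constants that do not depend on the box or the temperature.

Instead of introducing a phase operator, we rotate the phase by an imaginary angle that depends on position and imaginary time. This combines the rotations of Ref.~\cite{mcbryan} with the weighted estimates of Davies~\cite{davies}; for quantum rotors see also Ref.~\cite{bolina}. Let $\theta(x,\tau)$ be real, Lipschitz in $x$ and piecewise smooth in $\tau\in[0,\beta]$, and define
\begin{equation}
\hat\Gamma(\tau)=e^{\hat N[\theta(\cdot,\tau)]}\;,\qquad W_\tau=\dot\theta+\tfrac12|\nabla\theta|^2\;.
\end{equation}
In a sector of fixed atom number, $\hat\Gamma$ is multiplication by a positive function, and
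${\rm Re}\,\nabla(\Gamma u^*)\cdot\nabla(\Gamma^{-1}u)=|\nabla u|^2-|\nabla\ln\Gamma|^2|u|^2$.
It commutes with the interaction. Therefore $u(\tau)=\hat\Gamma(\tau)e^{-\tau\hat K[U]}u_0$ obeys
\begin{equation}
\label{diff}
\tfrac12\partial_\tau\|u\|^2=-\langle u|\hat K[U+W_\tau]|u\rangle\;.
\end{equation}

Let $E_1(\tau)\le E_2(\tau)\le\dots$ be the eigenvalues of $\hat K[U+W_\tau]$ in this sector, and let $\hat M=\hat\Gamma(\beta)e^{-\beta\hat K[U]}\hat\Gamma(0)^{-1}$. Equation~(\ref{diff}) also holds on the $p$-fold antisymmetric tensor power of the sector, where the lowest eigenvalue is $E_1+\dots+E_p$. The product of the $p$ largest singular values of $\hat M$ is thus at most $\prod_{i\le p}e^{-\int E_id\tau}$, for every $p$. Such inequalities for products imply the same inequality for sums~\cite{bhatia}. Summing over all sectors and using H\"older's inequality, we obtain
\[
{\rm Tr}|\hat M|\le\sum_{N,i}e^{-\int E_id\tau}\le e^{-\int\Omega[U+W_\tau]d\tau}\;.
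\]
If $\hat O$ conserves the atom number, then ${\rm Tr}\,\hat Oe^{-\beta\hat K[U]}={\rm Tr}\,\hat\Gamma(0)\hat O\hat\Gamma(\beta)^{-1}\hat M$. It follows that
\begin{equation}
\label{twist}
|\langle\hat O\rangle_U|\le\|\hat\Gamma(0)\hat O\hat\Gamma(\beta)^{-1}\|\,\exp\int d\tau\,\big(\Omega[U]-\Omega[U+W_\tau]\big)\;.
\end{equation}

At $T=0$ we let $\tau$ run over both half-lines, with $\theta\to0$ at infinity, and read the times $0$ and $\beta$ as $0^+$ and $0^-$. For a ground state $\Psi$, Eq.~(\ref{diff}) gives $\partial_\tau\ln\|\hat\Gamma\Psi\|\le\Omega[U]-\Omega[U+W_\tau]$. This bounds $\|\hat\Gamma(0^-)\Psi\|$. The replacement $\theta(\tau)\to-\theta(-\tau)$ bounds $\|\hat\Gamma(0^+)^{-1}\Psi\|$ in the same way, and Eq.~(\ref{twist}) again follows.

{\it Local equation of state.} --- To use Eq.~(\ref{twist}) we need the mean density $n_Q$ in a large cube $Q$ of side $b$, uniformly in the size of the box. Our tool is localization in Fock space~\cite{lewin}. Given smooth functions with $\sum_i\chi_i^2=1$, every state $\rho$ has localized states $\rho_i$, whose density matrices are those of $\rho$ multiplied by $\chi_i$ in each argument. The $\rho_i$ are marginals of an isometric image of $\rho$, so their entropies add up to at least that of $\rho$. Their interaction energies add up to at most that of $\rho$, because $v\ge0$. The functional $F(\rho)={\rm Tr}\,\rho\hat K[U]+T\,{\rm Tr}\,\rho\ln\rho$ therefore satisfies
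\begin{equation}
\label{ims}
F(\rho)\ge\sum_iF(\rho_i)-\tfrac12\Big\langle\hat N\Big[\sum_i|\nabla\chi_i|^2\Big]\Big\rangle_\rho\;.
\end{equation}

Let $\Omega_b(\mu,T)$ be the grand potential of a cube with hard walls, and put $a=b^{1/3}$. Packing a large volume with such cubes, a distance $r_0$ apart, gives $\Omega_b(\mu,0)\ge-(b+r_0)^dP(\mu)$. Applying Eq.~(\ref{ims}) to cubes that overlap in layers of width $a$ gives $\Omega_b(\mu,0)\le-(b-a)^dP(\mu-Ca^{-2})$. Hence, uniformly on bounded intervals of $\mu$,
\begin{equation}
\label{press}
|b^{-d}\Omega_b(\mu,0)+P(\mu)|\le Cb^{-2/3}\;.
\end{equation}

Now let $T\le1$ and $U\le1$ everywhere. Let $Q^+$ be the cube $Q$ enlarged by a layer of width $a$, and suppose that $|U-s|\le\gamma\le1$ on $Q^+$ for a constant $s$ in a fixed bounded interval. We apply Eq.~(\ref{ims}) to the equilibrium state, with two functions such that $\chi_1=1$ on $Q$ and $\chi_1=0$ outside $Q^+$. Then $F(\rho_2)$ is at least the grand potential $\Omega_{\rm out}$ of the exterior of $Q$ with hard walls. Moreover, for $|t|\le1$,
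\[
F(\rho_1)\ge\Omega_{b+2a}(\mu+s+\gamma+t,T)+t\langle\hat N[\chi_1^2]\rangle_U\;.
\]
A product trial state gives $\Omega[U]\le\Omega_{\rm out}+\Omega_{b-2r_0}(\mu+s-\gamma,0)$. The exterior drops out, and we are left with
\begin{equation}
\label{cube}
t\langle\hat N[\chi_1^2]\rangle_U\le\Omega_{b-2r_0}(\mu+s-\gamma,0)-\Omega_{b+2a}(\mu+s+\gamma+t,T)+Ca^{-2}\langle\hat N_{Q^+}\rangle_U\;.
\end{equation}

This argument also bounds the density everywhere. Take the vacuum as the trial state inside $Q$, use only $U\le1$, and put $t=1$. Then $\langle\hat N_Q\rangle_U\le-\Omega_{b+2a}(\mu+2,1)+C3^da^{-2}\max_{Q'}\langle\hat N_{Q'}\rangle_U$, where $Q'$ runs over all cubes of side $b$. For a fixed large $b=b_0$ the coefficient of the maximum is below $1/2$. So every cube of side $b_0$ contains at most $C$ atoms on average. For large $b$ the layer $Q^+\setminus Q$ then contains at most $Cb^{d-2/3}$ atoms, and Eqs.~(\ref{press}) and (\ref{cube}) give
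\begin{equation}
\label{local}
t\,n_Q\le P(\mu+s+t)-P(\mu+s)+C(\gamma+b^{-2/3})+e_b(T)\;.
\end{equation}
Here $e_b(T)$ is the thermal correction to the pressure of the finite cube $Q^+$, maximized over the chemical potentials that occur. It vanishes at $T=0$ and tends to zero as $T\to0$.

Finally, fix $\alpha>0$, let $|s|\le\delta$, and take $t=\pm\alpha\delta/(1+\kappa)$. The difference of pressures in Eq.~(\ref{local}) equals $t(n+\kappa s)+\kappa t^2/2+o(\delta^2)$. For every sufficiently small $\delta$ we can thus choose $\gamma$ small, $b$ large and $T_1>0$ such that
\begin{equation}
\label{linear}
|n_Q-n-\kappa s|\le\alpha\delta\qquad{\rm for}\ T\le T_1\;.
\end{equation}

{\it Bound on the density matrix.} --- Choose $\tilde n>n$, $\tilde\kappa>\kappa$ and $\epsilon>0$. Put $\alpha=(\tilde\kappa-\kappa)/8$, and take $\delta\le\min(\epsilon,1/2)$ so small that Eq.~(\ref{linear}) applies and $n+(\kappa+2\alpha)\delta\le\tilde n$. We introduce a grid whose spacing $\ell$ is a large multiple of $b$. The sides of the box are multiples of $\ell$ and at least $3\ell$, and $T\le T_0=\min(T_1,1/\ell)$.

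Let $\phi_j$ be the multilinear hat function of the grid point $j$. If $\theta=\sum_j\theta_j\phi_j$, convexity gives
\begin{equation}
\label{grad}
|\nabla\theta|^2\le\ell^{-2}\sum_e\lambda_e\,(\Delta_e\theta)^2\;.
\end{equation}
Here $\Delta_e\theta$ is the difference along the edge $e$. The weight $\lambda_e$ is the indicator function of the edge in its own direction, multiplied by hat functions in the other directions.

Each weight $\lambda=\phi_j$ or $\lambda_e$ has integral $\ell^d$, is supported on at most $2^d$ cells, and varies by $O(b/\ell)$ on the cubes $Q$ that tile these cells. Let $\sigma=\sum_js_j\phi_j$ with $s_*=\max_j|s_j|\le\delta$, and let $|W|\le\gamma/2$. For large $\ell$, Eq.~(\ref{linear}) applies in all these cubes and yields
\begin{equation}
\label{avg}
\big|\ell^{-d}\langle\hat N[\lambda]\rangle_{\sigma+W}-n\big|\le\kappa s_*+2\alpha\delta\;.
\end{equation}

We now select the potential, in the spirit of Ekeland's variational principle~\cite{ekeland}. Let the $s_j$ minimize
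\begin{equation}
\label{func}
\Omega[\sigma]+\ell^d\sum_j\big(ns_j+\tfrac12\tilde\kappa s_j^2\big)
\end{equation}
subject to $|s_j|\le\delta$. The minimum lies well inside this set. Suppose that $s_j=s_*>0$ for some $j$. Since $s_j$ may be decreased, minimality and Eq.~(\ref{var}) imply $\langle\hat N[\phi_j]\rangle_\sigma\ge\ell^d(n+\tilde\kappa s_*)$. Comparison with Eq.~(\ref{avg}) gives $(\tilde\kappa-\kappa)s_*\le2\alpha\delta$, or $s_*\le\delta/4$. The case $s_j=-s_*$ is analogous.

Every $w=\sum_jw_j\phi_j$ with $|w_j|\le\delta/2$ is thus an allowed variation, and
\begin{equation}
\label{response}
\Omega[\sigma]-\Omega[\sigma+w]\le\ell^d\sum_j\big[(n+\tilde\kappa s_j)w_j+\tfrac12\tilde\kappa w_j^2\big]\;.
\end{equation}
This inequality has no additive error. It remains accurate however small $w$ is, although the equation of state was used only with a fixed accuracy.

For grid points $x$ and $y$ we measure the coherence by
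\begin{equation}
g(x,y)=\sup_{f,h}\big|\langle\hat a^\dagger(f)\hat a(h)\rangle_\sigma\big|\;,
\end{equation}
where $\hat a^\dagger(f)$ creates an atom in the orbital $f$. The normalized orbitals $f$ and $h$ are supported in the cubes of side $\ell$ centered at $x$ and $y$. The largest eigenvalue of the density matrix obeys $N_0\le\max_x\sum_yg(x,y)$.

The appropriate rotation is determined by the harmonic action
\begin{equation}
\label{action}
S[\theta]=\frac{\ell^d}{2}\int d\tau\Big[\tilde\kappa\sum_j\dot\theta_j^2+\frac{\tilde n}{\ell^2}\sum_e(\Delta_e\theta)^2\Big].
\end{equation}
Its Green's function is
\[
G_j(\tau)=\frac TV\sum_{k\ne0}\sum_\nu\frac{e^{ik\cdot j-i\nu\tau}}{\tilde\kappa(\nu^2+\omega_k^2)}\;,\qquad
\omega_k^2=\frac{4\tilde c^2}{\ell^2}\sum_{i=1}^d\sin^2\frac{k_i\ell}{2}\;.
\]
Here $\tilde c^2=\tilde n/\tilde\kappa$, $k$ runs over the Brillouin zone of the grid, and $\nu$ runs over the Matsubara frequencies, with an integral at $T=0$. We put $\theta^0_j=G_{j-y}-G_{j-x}$. Then $\theta^0_y(0)-\theta^0_x(0)=2S[\theta^0]=2\Phi(x-y)$, where
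\begin{equation}
\label{Phi}
\Phi(x)=\frac{1}{2\tilde\kappa V}\sum_{k\ne0}\frac{\coth(\beta\omega_k/2)}{\omega_k}\,(1-\cos k\!\cdot\!x)\;.
\end{equation}

The derivatives of $\theta^0$ are small. Carrying out the frequency sum gives $|\dot\theta^0_j|\le1/(\tilde\kappa\ell^d)$. The terms with $\nu\ne0$ contribute at most $\ell^{1-d}/(\tilde c\tilde\kappa)$ to $|\Delta_e\theta^0|$, because $|e^{ik_i\ell}-1|\le\ell\omega_k/\tilde c$ and $T\sum_{\nu\ne0}(\nu^2+\omega_k^2)^{-1}\le1/(2\omega_k)$. The term with $\nu=0$ is $T$ times the voltage of a unit current in a network with conductances $\tilde n\ell^{d-2}$. No edge carries more than the total current, so this term contributes at most $T\ell^{2-d}/\tilde n$. Since $T\le1/\ell$,
\begin{equation}
\label{small}
|\dot\theta^0|+|\nabla\theta^0|\le C\ell^{-d}\;,
\end{equation}
with $C$ independent of $\ell$.

A small correction takes care of the unbounded field operators. Let $\zeta$ be the sum of the $\phi_j$ over $x$, $y$ and their neighbors, diagonal ones included. We use $\theta=\theta^0+\vartheta$ in Eq.~(\ref{twist}), where $\vartheta=-\ell^{-d}(1-\tau)\zeta$ for $0\le\tau\le1$ and $\vartheta=0$ otherwise. For $\hat O=\hat a^\dagger(f)\hat a(h)$ we have
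\[
\hat\Gamma(0)\hat O\hat\Gamma(\beta)^{-1}=\hat a^\dagger(e^{\theta(0)}f)\,\hat a(e^{-\theta(0)}h)\,e^{-\ell^{-d}\hat N[\zeta]}\;.
\]
Let $\hat N_*\le\hat N[\zeta]$ count the atoms in the two cubes. Then $\|\hat a^\dagger(f)\hat a(h)u\|\le\|f\|\,\|h\|\,\|\hat N_*u\|$. By Eq.~(\ref{small}), $\theta$ varies by a bounded amount over each cube. The norm in Eq.~(\ref{twist}) is therefore at most $C\ell^de^{-2\Phi}$.

In the exponent of Eq.~(\ref{twist}) we split $W_\tau=\dot\theta^0+Y_\tau$, with $Y_\tau=\dot\vartheta+|\nabla\theta|^2/2\ge0$. By Eq.~(\ref{var}),
\begin{equation}
\label{split}
\Omega[\sigma]-\Omega[\sigma+W_\tau]\le\Omega[\sigma]-\Omega[\sigma+\dot\theta^0]+\langle\hat N[Y_\tau]\rangle_{\sigma+W_\tau}\;.
\end{equation}
For large $\ell$, Eq.~(\ref{small}) allows us to bound the difference on the right by Eq.~(\ref{response}), and the last term by Eqs.~(\ref{grad}) and (\ref{avg}). The term linear in $\dot\theta^0$ integrates to zero. The terms with $\vartheta$ involve a bounded number of cells during a unit time and contribute a constant. The exponent is thus at most $S[\theta^0]+C=\Phi+C$, and we arrive at
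\begin{equation}
\label{main}
g(x,y)\le C\,e^{-\Phi(x-y)}\;.
\end{equation}

We have now proved the following. For almost every $\mu$, and for any $\tilde n>n$, $\tilde\kappa>\kappa$ and $\epsilon>0$, there are constants $\ell$, $T_0>0$ and $C$ with this property: in every box commensurate with the grid and at every $0\le T\le T_0$, there is a potential with $|\sigma|,|\nabla\sigma|\le\epsilon$ in which Eq.~(\ref{main}) holds for all grid points $x$ and $y$. The exponent $\Phi$ is that of Eq.~(\ref{popov}), with the phonon dispersion and with $T^{\rm 2B}$ replaced by the inverse compressibility.

The potential was needed only for Eq.~(\ref{response}). Suppose that the homogeneous gas itself satisfies
\begin{equation}
\label{stable}
\Omega[w]\ge\Omega[0]-\frac{\tilde\kappa}{2}\int w^2
\end{equation}
for some $\tilde\kappa>\kappa$ and all $w$ with zero mean and $|w|,|\nabla w|\le\epsilon$. For large $\ell$ the function $\dot\theta^0$ is of this kind, and $\int w^2\le\ell^d\sum_jw_j^2$. Equation~(\ref{main}) then holds with $\sigma=0$. Condition~(\ref{stable}) is the nonlinear version of the assumption made in Ref.~\cite{pitaevskii}.

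{\it One dimension.} --- Consider a ring of length $L$, and put $\tilde\eta=1/(2\pi\sqrt{\tilde n\tilde\kappa})$ and $D(x)=(L/\pi)|\sin(\pi x/L)|$. The summand of Eq.~(\ref{Phi}) decreases with $\omega_k$, and $\omega_k\le\tilde c|k|$. At $T=0$ we therefore have
\[
\Phi(x)\ge\tilde\eta\sum_{1\le p<L/2\ell}\frac{1-\cos(2\pi px/L)}{p}\ge\tilde\eta\ln\frac{D(x)}{\ell}-C\;.
\]
For $x\ne y$ this gives
\begin{equation}
\label{power}
g(x,y)\le C\,D(x-y)^{-\tilde\eta}\;,
\end{equation}
and $N_0\le CL^{1-\tilde\eta}$ if $\tilde\eta<1$. The exponent $\tilde\eta$ can be chosen arbitrarily close to Haldane's value $\eta$. At $T=0$ every sufficiently large $\ell$ is allowed, so we can let $\epsilon\to0$ and $\tilde\eta\to\eta$ slowly as $L$ grows. For $\eta<1$ there are thus potentials that vanish uniformly in the thermodynamic limit and for which $N_0\le L^{1-\eta+o(1)}$.

For weak coupling, $\kappa\simeq1/T^{\rm 2B}$ and $\eta$ is the exponent of Ref.~\cite{aas}. In the Tonks limit, which that theory does not reach, $\kappa=1/(\pi^2n)$ and $\eta=1/2$, in agreement with the exact result~\cite{lenard}. The bound equally covers soft-core potentials and three-dimensional gases in a waveguide of fixed width.

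For $0<T\le T_0$ and $L\to\infty$, the thermal part of $\Phi$ follows from
\[
\int_0^\infty\frac{dk}{k}\,\frac{2(1-\cos kx)}{e^{\beta\tilde ck}-1}=\ln\frac{\sinh(\pi Tx/\tilde c)}{\pi Tx/\tilde c}\;.
\]
The momenta above $\pi/\ell$ contribute a bounded amount to this integral. Hence
\begin{equation}
\limsup_{L\to\infty}g(x,y)\le C\left[\frac{T}{\sinh(\pi T|x-y|/\tilde c)}\right]^{\tilde\eta},
\end{equation}
with $C$ independent of $T$. This is the full Luttinger-liquid crossover~\cite{review}, from algebraic decay to exponential decay over the length $2\tilde n/T$.

So far the potential has been tailored to the gas. We now show that a random potential, chosen without reference to the interaction, works as well. The idea of gaining regularity by averaging over a weak perturbation comes from the theory of disordered systems~\cite{aizenman}. Let $T=0$, and let $P$ have three continuous derivatives near $\mu$, with $\kappa>0$. We take $\sigma$ to be Gaussian with zero mean and
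\begin{equation}
\label{noise}
\overline{\sigma(z)\sigma(0)}=\frac1L\sum_{k\ne0}S_ke^{ikz}\;,\qquad S_k=\frac{\delta^2e^{-|k|\ell}}{|k|}\;,
\end{equation}
where now $\delta=(\ln L)^{-6}$ and $\ell=e^{\sqrt{\ln L}}$. The variances of $\sigma$ and $\sigma'$ are at most $C\delta^2\ln L$ and $C\delta^2/\ell^2$. By Gaussian concentration, $|\sigma|\le(\ln L)^{-4}$ and $|\sigma'|\le1/\ell$ on the whole ring, except on an event whose probability is smaller than any power of $L$.

Outside this event we apply Eq.~(\ref{local}) with $b\simeq\sqrt\ell$, $\gamma=C/\sqrt\ell$ and $t=\pm\delta^2$. For any $|W|\le C/\ell$, the density in the potential $\sigma+W$ then satisfies
\begin{equation}
\label{lda}
|n_Q-n-\kappa\sigma(z)|\le\frac{C\delta}{\ln^2L}\;,\qquad z\in Q\;.
\end{equation}
On the exceptional event, superstability bounds the atom number by $CL(1+\max|\sigma|)$. This event is therefore negligible in all the averages below.

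With $c^2=n/\kappa$ and $r=\ell+c|\tau|$, we choose
\[
\theta^0(z,\tau)=\frac1L\sum_{k\ne0}\frac{e^{-|k|r}}{2\kappa c|k|}\big(e^{ik(z-y)}-e^{ik(z-x)}\big)\;.
\]
At fixed $\tau$, the function $w=\dot\theta^0$ is $\mp1/(2\kappa)$ times the difference of two Poisson kernels of width $r$. Thus $\int w=0$, $\int|w|\le1/\kappa$ and $\max|w|+\int|w'|\le C/\ell$.

Let $I(t)=\overline{\langle\hat N[w]\rangle_{\sigma+tw}}$, so that $\overline{\Omega[\sigma]-\Omega[\sigma+w]}=\int_0^1I(t)\,dt$. Translation invariance gives $I(0)=0$. The shift $tw$ can be moved into the Gaussian weight, which shows that
\[
I'(t)=\overline{\langle\hat N[w]\rangle_{\sigma+tw}\;\xi}\;.
\]
Here $\xi$ is the Gaussian variable, linear in $\sigma$, with $\overline{\xi\sigma(z)}=w(z)$. In terms of $w_k=\int we^{-ikz}dz$, its variance is
\[
\overline{\xi^2}=\frac1L\sum_{k\ne0}\frac{|w_k|^2}{S_k}\le\frac{Ce^{-r/L}}{\delta^2r^2}\;.
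\]

Replacing $w$ by a constant on each interval $Q$ changes $\langle\hat N[w]\rangle$ by at most $Cb\int|w'|\le C/\sqrt\ell$. By Eq.~(\ref{lda}), $\langle\hat N[w]\rangle_{\sigma+tw}$ thus equals $\kappa\int w\sigma$ up to an error with root mean square $C\delta/\ln^2L$. The Cauchy-Schwarz inequality now gives
\begin{equation}
\label{mean}
\overline{\Omega[\sigma]-\Omega[\sigma+w]}\le\frac\kappa2\int w^2+\frac{Ce^{-r/2L}}{r\ln^2L}\;.
\end{equation}
The last term has a bounded integral over $\tau$, so this inequality can replace Eq.~(\ref{response}).

We add $\vartheta$ as before, with $\zeta$ a trapezoidal function of width $O(\ell)$ that equals one on the two cubes. By Eq.~(\ref{lda}), the average of the last term in Eq.~(\ref{split}) is $n\int Y_\tau$, with errors $C(\ln L)^{-4}\int Y_\tau$ and $Cb\int|Y_\tau'|$. Since $\int Y_\tau\le Ce^{-r/L}/r$ and $\int|Y_\tau'|\le C/r^2+C\ell^{-1}1_{[0,1]}(\tau)$, these errors also have bounded integrals over $\tau$.

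We can now average the logarithm of Eq.~(\ref{twist}). Let $\Theta=\theta^0(y,0)-\theta^0(x,0)$. Fourier transformation gives $\frac12\int\!\!\int[\kappa(\dot\theta^0)^2+n(\partial_z\theta^0)^2]\le\Theta/2$, so that $\overline{\ln g}\le-\Theta/2+\ln(C\ell)$. With $q=e^{-2\pi\ell/L}$, the remaining sum is
\[
\frac\Theta2=\eta\ln\frac{|1-qe^{2\pi i(x-y)/L}|}{1-q}\ge\eta\ln\frac{D(x-y)}{\ell}-C\;.
\]
For all large $L$ and all $x\ne y$ we thus find
\begin{equation}
\label{random}
\overline{\ln g(x,y)}\le-\eta\ln D(x-y)+C\sqrt{\ln L}\;.
\end{equation}
At distances that grow as any power of $L$, the typical correlation $\exp\overline{\ln g}$ therefore decays at least with Haldane's exponent, although the potential disappears in the thermodynamic limit.

{\it Two dimensions.} --- We return to Eq.~(\ref{main}). The inequality $\coth(\beta\omega_k/2)\ge2T/\omega_k$ gives, for an infinite plane, decay with an exponent of at least $1/(\tilde n\Lambda^2)$, where $\Lambda=\sqrt{2\pi/T}$ is the thermal wavelength. This part of the bound uses only the static component of $\theta$. It is of the McBryan-Spencer type~\cite{mcbryan}, and we do not claim it as new. At $T=0$ the function $\Phi$ is bounded, so a condensate is allowed.

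{\it Three dimensions.} --- In a large cube $\Phi$ is bounded at all $T\le T_0$. However, the constant in Eq.~(\ref{main}) does not depend on the shape of the box, so the bound also describes the dimensional crossover. Consider a box of length $L$ and cross section $\Sigma$. All terms of Eq.~(\ref{Phi}) are nonnegative, and we may keep those without transverse momentum. For a separation $0<x<L$ along the axis this gives
\begin{equation}
\Phi\ge\frac1\Sigma\max\left\{\frac{\ln[D(x)/\ell]}{2\pi\sqrt{\tilde n\tilde\kappa}}-C\,,\ \frac{Tx(L-x)}{2\tilde nL}\right\},
\end{equation}
where $\tilde n$ and $\tilde\kappa$ refer to the three-dimensional equation of state. In the potential $\sigma$, the number $N_0/V$ thus tends to zero if $TL/\Sigma\to\infty$. It also does so at zero temperature if $(\ln L)/\Sigma\to\infty$.

{\it Trapped Bose gases.} --- Let the gas be confined by a potential $V^{\rm ext}\ge0$, and write $\mu(x)=\mu-V^{\rm ext}(x)$. Consider a region in which $|\nabla\mu|\le\ell^{-2}$ and in which $\mu(x)$ stays within a compact interval where $P$ is twice continuously differentiable. Away from $Q^+$, the derivation of Eq.~(\ref{local}) used only an upper bound on $U$, so it remains valid. Near a grid point $j$, the local chemical potential differs from $\mu(j)$ by $O(1/\ell)$, which can be absorbed in $\gamma$. Hence Eq.~(\ref{avg}) holds with the local values $n_j$ and $\kappa_j$, uniformly in $j$.

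We put $\tilde n_j=n_j+\epsilon$ and $\tilde\kappa_j=\kappa_j+\epsilon$, and minimize Eq.~(\ref{func}) with the local coefficients. Only the $s_j$ at least $2\ell$ inside the region are varied, and the others are zero. The argument at the largest $|s_j|$ is unchanged, and so are the remaining steps. For $x$ and $y$ well inside the region we obtain
\begin{equation}
g(x,y)\le C\exp\big\{\theta_x(0)-\theta_y(0)+S[\theta]\big\}\;.
\end{equation}
Here $S$ is the action of Eq.~(\ref{action}) with local coefficients. The function $\theta$ is any periodic function, decaying at infinity if $T=0$, that is supported on the varied grid points and obeys Eq.~(\ref{small}) with a constant fixed in advance.

As an example, take a one-dimensional ground state in a Lipschitz trap $V^{\rm ext}(z/R)$ with $R\to\infty$. Let $x/R$ and $y/R$ tend to distinct points inside the region, at which $n,\kappa>0$. Near $y$ we choose for $\theta$ the values on the grid of
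\[
\frac{\eta_*}{2}\max\left\{0,\ \ln\frac{(\epsilon R)^2}{(z-y)^2+c_*^2\tau^2+\ell^2}\right\}.
\]
The constants $\eta_*$ and $c_*$ are computed from the largest values of $\tilde n_j$ and $\tilde\kappa_j$ within a distance $\epsilon R$ of $y$. Then $\theta_y(0)=\eta_*\ln R+O(1)$, while the action is at most $\frac12\eta_*\ln R+O(1)$. Adding the corresponding function with the opposite sign near $x$, we find
\begin{equation}
g(x,y)\le C\,R^{-[\eta(x)+\eta(y)]/2+\epsilon'}\;,
\end{equation}
where $\eta(x)$ is Eq.~(\ref{eta}) at the local density and $\epsilon'\to0$ as $\epsilon\to0$. This is the scaling predicted by inhomogeneous Luttinger-liquid theory~\cite{brun}.

{\it Discussion.} --- We have shown that the Gaussian formula for the phase fluctuations, including its quantum part, bounds the density matrix of a Bose gas with an arbitrary repulsive short-range interaction. The only inputs are the exact density and compressibility. In one dimension this gives decay at least as fast as Haldane predicted, for gases that are neither integrable nor weakly coupled.

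The result has limits. It is an upper bound, and it does not determine the amplitude. A matching lower bound cannot be expected for every interaction, since atoms that form pairs or clusters can lose their one-particle coherence faster. The equation of state is an input and is not calculated here. Most importantly, the unconditional statements involve a weak potential. In Eq.~(\ref{main}) it depends on the box and the temperature, and in Eq.~(\ref{random}) it is random. For the strictly homogeneous gas we have reduced the problem to the static inequality~(\ref{stable}), which we have not proved. Establishing it for every $\tilde\kappa>\kappa$ would remove the potential and leave the exponent unchanged.

\end{document}
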